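\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{ON THE SINGULAR SOLUTIONS OF THE TZITZEICA EQUATION AND THEIR SOLITON CONTENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real singular solutions of the Tzitzeica equation, both pure solitons and solutions with radiation.
For the general $N$-soliton solution we determine when it is quasi-regular and count the lines on which the
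field tends to $-\infty$. For smooth Cauchy data with poles, at which the field tends to $+\infty$, we prove
global existence and uniqueness under two necessary conditions at each pole. The poles move along time-like
lines which never meet, and no new singularities appear. If the data decay at infinity and have $N$ poles,
then the Lax operator has exactly $N$ sets of 12 discrete eigenvalues, and the solution is an $N$-fold
dressing of a regular one. No smallness or genericity is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{T1}
2\phi_{\xi\eta}=\e^{2\phi}-\e^{-4\phi}
\end{equation}
which Tzitzeica found in the theory of surfaces \cite{Tz}. We regard $x=\xi+\eta$ as space and $t=\xi-\eta$ as time.
In the terminology of \cite{BCG} this is the equation T1. The other members of the Tzitzeica family follow from it
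by changing the sign of $\eta$ or of $\e^{2\phi}$.

The equation entered soliton theory through the work of Dodd and Bullough \cite{DB}, of Zhiber and Shabat \cite{ZhS},
and of Mikhailov \cite{Mik}, who found its Lax pair and reduction group. Multi-soliton formulae have since been derived
in several ways \cite{Br,KS,NR}. Babalic, Constantinescu and Gerdjikov \cite{BCG} used the dressing method \cite{ZS,Mik}
to construct solitons of two types, with 6 and 12 discrete eigenvalues, and outlined the solution containing any number
of each. They examined the singularities of the one-soliton solutions of first type. These have infinitely many singular
points, but an imaginary change of variables produces $\tanh$ and $\coth$ solutions with finitely many, which they call
quasi-regular. They also noted that the singularities resemble those of the Liouville equation.

For the Liouville equation there is a global theory of singular solutions \cite{JPP}. Singular solitons of the
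sinh-Gordon equation were studied in \cite{Pog}, the Zakharov--Shabat system with singular potentials in \cite{APP},
and the number of real poles of KdV solutions in \cite{GN}. For (\ref{T1}) the recent work on the Cauchy problem concerns
regular fields. Huang, Wang and Zhu \cite{HWZ} treat real data without discrete spectrum, and Tian and Tong \cite{TT}
treat complex data under assumptions on the discrete spectrum. We know of no treatment of real singular data, and of no
count of the singularities of the general $N$-soliton solution.

We call a point where $\phi\to+\infty$ a \emph{pole}, and a curve on which $\phi\to-\infty$ a \emph{nodal line}.
Our results are the following.
\begin{enumerate}
\item An $N$-soliton solution is quasi-regular if and only if it contains no soliton of first type. The number of its
nodal lines is given by an explicit rule. A quasi-regular solution without nodal lines has exactly $N$ lines of poles
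(Theorem \ref{th:sol}).
\item The Cauchy problem with poles has a unique global solution for all compatible smooth data (Theorem \ref{th:cauchy}).
\item For decaying data the number of solitons equals the number of poles (Theorem \ref{th:lev}). Every such solution
is obtained by dressing a regular one, which is the vacuum exactly in the reflectionless case (Theorem \ref{th:compl}).
\end{enumerate}

The plan of the paper is this. In Section 2 we pass to a field and a Lax pair which stay smooth at the poles.
Section 3 adapts the dressing method to this pair. Section 4 treats the $N$-soliton solution and Section 5 its Hirota
form. In Section 6 we solve the Cauchy problem, and in Section 7 we determine the discrete spectrum. The last section
lists what remains open.

\section{Changes of Variables and the Lax Representation}

\subsection{Polar Solutions}

In terms of $w=\e^{-2\phi}$ and $f=\e^{-\phi}$ equation (\ref{T1}) reads
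\begin{align}
w_\xi w_\eta-ww_{\xi\eta}&=w-w^4\label{weq}\\
2(f_\xi f_\eta-ff_{\xi\eta})&=1-f^6 .\label{feq}
\end{align}
A \emph{polar solution} is a real solution $f\in C^\infty(\R^2)$ of (\ref{feq}). It may change sign, and its zeros are the
poles of $\phi=-\ln|f|$. Differentiating (\ref{feq}) we get $f_{\xi\xi}f_\eta=f(f_{\xi\xi\eta}-3f^4f_\xi)$, and the same with
$\xi$ and $\eta$ interchanged. At a zero of $f$ we therefore have $2f_\xi f_\eta=1$ and $f_{\xi\xi}=f_{\eta\eta}=0$, so that
\begin{equation}\label{comp}
2(f_x^2-f_t^2)=1,\qquad f_{xt}=0\qquad\text{wherever } f=0 .
\end{equation}
Hence the zero set consists of disjoint smooth curves $x=x_j(t)$ with $|\dot x_j|<1$, each defined for all $t$.
We call them the \emph{pole lines}. The same identity shows that $T=f_{\xi\xi}/f$ is smooth on $\R^2$ and that
$T_\eta=3f^3f_\xi$.

\subsection{A Lax Pair Without Singularities}

On $\mathbb{C}^3$ we use the bilinear form $\ip{Y}{Y'}=Y^TJY'=Y_1Y'_3+Y_3Y'_1-Y_2Y'_2$, and we write $Y^\flat=Y^TJ$. Let
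\[
E=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix},\qquad H=\diag(1,0,-1),\qquad a=(0,0,1)^T .
\]
The matrices $E^T,H,E$ span the Lie algebra of the form. They satisfy
\begin{equation}\label{alg}
[E^T,E]=H,\qquad [E,H]=E,\qquad ca^\flat-ac^\flat=c_1H+c_2E\quad\text{for every vector } c .
\end{equation}
The nonzero real null vectors form two half-cones. One of them is doubly covered by
$b(r)=(r_1^2,\,2r_1r_2,\,2r_2^2)^T$ with $r\in\R^2\setminus\{0\}$. The vectors $E^Tb$ and $Eb$ are the variations of $b$
produced by $\delta r=(r_2,0)$ and $\delta r=(0,r_1/2)$. For any variation,
\begin{equation}\label{spin}
\det(\delta b,b,\,\cdot\,)=2(r_2\,\delta r_1-r_1\,\delta r_2)\,\ip{b}{\,\cdot\,}.
\end{equation}

To a polar solution we attach $w=f^2$, $b=b(f,f_\xi)$ and the pair
\begin{equation}\label{lax}
Y_\xi=(E^T+2TE+z\,aa^\flat)Y,\qquad Y_\eta=(w^2E+z^{-1}bb^\flat)Y .
\end{equation}
By (\ref{alg}) it is compatible, because $b_\xi=(E^T+2TE)b$ and $T_\eta=3f^3f_\xi$. By (\ref{spin}), equation (\ref{feq})
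says that
\begin{equation}\label{norm}
\det(b_\eta-w^2Eb,\,b,\,\cdot\,)=\ip{b}{\,\cdot\,}.
\end{equation}

The first equation in (\ref{lax}) is the Kaup--Kupershmidt spectral problem \cite{Kaup}, whose link with (\ref{T1}) is
classical \cite{FG}. Where $w\ne0$, the gauge transformation $\diag(1,\lambda^{-1},\lambda^{-2})\,\e^{2\phi_\xi E}$ with
$z=\lambda^3$ turns (\ref{lax}) into Mikhailov's pair. After $\eta\to-\eta$ and $\lambda\to\ii\lambda$ this is the pair
used in \cite{BCG}. The advantage of (\ref{lax}) is that its coefficients are smooth at the poles.

For a solution $Y$ put $\chi=\ip{a}{Y}$ and $\omega=z^{-1}\ip{b}{Y}$. Then $\chi_\eta=w\omega$ and $\omega_\xi=w\chi$.
If $Y'$ is a solution with parameter $z'$, the form $\chi\chi'd\xi+\omega\omega'd\eta$ is therefore closed, and
\begin{equation}\label{lagr}
d\ip{Y}{Y'}=(z+z')(\chi\chi'\,d\xi+\omega\omega'\,d\eta).
\end{equation}

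\begin{lemma}\label{l:rec}
Let $\mu,\nu,\kappa$ be smooth real functions and $b$ a smooth, real, nowhere vanishing null vector on an open set.
Suppose that the pair
\begin{equation}\label{gen}
Y_\xi=(E^T+\mu H+\nu E+z\,aa^\flat)Y,\qquad Y_\eta=(\kappa E+z^{-1}bb^\flat)Y
\end{equation}
is compatible for all $z\neq0$, and that $\det(b_\eta-\kappa Eb,b,\cdot)=\ip{b}{\cdot}$. Then $w=b_1$ solves (\ref{weq}).
The change $Y\to\e^{\mu E}Y$, $b\to\e^{\mu E}b$ brings (\ref{gen}) to the form (\ref{lax}) with
\[
2T=\nu+\tfrac12\mu^2+\mu_\xi,\qquad w^2=\kappa+\mu_\eta .
\]
Where $w\neq0$ one has $T=y_\xi+y^2$ with $y=w_\xi/(2w)$. If the open set is $\R^2$ and $w>0$ somewhere, then the new pair
is that of a polar solution.
\end{lemma}

\begin{proof}
By (\ref{alg}) the change removes the $H$-term, produces the stated $T$ and replaces $\kappa$ by $\kappa+\mu_\eta$.
It preserves $b_1$ and the determinant condition, so we may assume $\mu=0$.

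The $z^{-1}$ term of the compatibility condition gives $b_\xi=(E^T+2TE)b$. Thus $b_2=w_\xi$ and $w_{\xi\xi}=b_3+2Tw$.
Together with $2wb_3=b_2^2$ this gives $T=y_\xi+y^2$. The $H$-component of the $z^0$ term gives $\kappa=w^2$.
The determinant condition evaluated on $a$ is now (\ref{weq}).

In the last case $b$ stays in the half-cone covered by $b(r)$, so $b=b(r)$ with $r$ smooth on $\R^2$ and
$r_\xi=(r_2,Tr_1)$. Put $f=r_1$. Then (\ref{feq}) follows from (\ref{spin}).
\end{proof}

\section{The Dressing Method and Dressing Factors}

We write the dressing of \cite{ZS,Mik} in the matrix form familiar from binary Darboux transformations \cite{MS}.
Fix a polar solution and solutions $Y_1,\dots,Y_n$ of (\ref{lax}) with parameters $z_j\ne0$. Let $\Y=(Y_1,\dots,Y_n)$ and
$Z=\diag(z_j)$. In matrix formulae $\chi$ and $\omega$ denote the rows $(\chi_j)$ and $(\omega_j)$. Let $M$ be a symmetric
matrix function with
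\begin{equation}\label{M}
ZM+MZ=\Y^\flat\Y,\qquad dM=\chi^T\chi\,d\xi+\omega^T\omega\,d\eta .
\end{equation}
By (\ref{lagr}) the first relation implies the second for the entries with $z_i+z_j\neq0$. We assume that complex
conjugation permutes the data by an involution $j\to\bar\jmath$. Where $\sigma=\det M\ne0$ we define
\[
X=\Y M^{-1},\qquad s=\chi M^{-1}\chi^T=(\ln|\sigma|)_\xi,\qquad u(z)=1-X(z+Z)^{-1}\Y^\flat,\qquad g=\e^{-sE}u .
\]

\begin{proposition}\label{p:dress}
The factor $g$ transforms (\ref{lax}) into a pair of the same form, with $\tilde b=(-1)^ng(0)b$ and
\begin{equation}\label{dress}
\tilde w=(-1)^n(w-\chi M^{-1}\omega^T),\qquad \tilde w^2=w^2-s_\eta,\qquad \tilde T=T-\tfrac34s_\xi .
\end{equation}
The function $\tilde w$ solves (\ref{weq}). The inverse transformation is the dressing with data
$-Z$, $\e^{-sE}X$, $-M^{-1}$.
\end{proposition}

\begin{proof}
The first relation in (\ref{M}) gives $u(-z)^TJu(z)=J$ and $\det u=\prod_j(z-z_j)/(z+z_j)$. Let $Y$ solve (\ref{lax}), and
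let $h$ be a column with
\[
(z+Z)h=\Y^\flat Y,\qquad dh=\chi^T\ip{a}{Y}\,d\xi+z^{-1}\omega^T\ip{b}{Y}\,d\eta .
\]
Put $\hat Y=Y-Xh$, which equals $uY$ for generic $z$. From (\ref{M}) we get $ZM^{-1}h=zM^{-1}h-X^\flat\hat Y$.
Differentiating $\hat Y$ and using this identity we find
\[
\hat Y_\xi=(E^T+2TE+z\,aa^\flat+ac^\flat-ca^\flat)\hat Y,\qquad
\hat Y_\eta=(w^2E+z^{-1}\hat b\hat b^\flat)\hat Y
\]
where $c=X\chi^T$ and $\hat b=b-X\omega^T=u(0)b$. By (\ref{alg}) this is (\ref{gen}) with $\mu=-c_1=-s$ and $\nu=2T-c_2$.
Here $c_2=\chi_\xi M^{-1}\chi^T=\frac12(s_\xi+s^2)$.

Let $\nabla=\partial_\eta-w^2E$. Then $\nabla X=\hat b\,\omega M^{-1}$ and $\omega_\eta=(\nabla b)^\flat\Y Z^{-1}$, so
\[
\nabla\hat b=u(0)\nabla b-(\omega M^{-1}\omega^T)\,\hat b .
\]
The real matrix $(-1)^nu(0)$ preserves the form and has determinant 1. Hence $(-1)^n\hat b$ inherits (\ref{norm}), and
Lemma \ref{l:rec} gives (\ref{dress}) and (\ref{weq}).

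Now take $Y=0$, $z=-z_j$, and for $h$ the $j$-th unit vector. We see that the $j$-th column of $X$ solves the new pair at
$-z_j$. We also get $a^\flat X=\chi M^{-1}$ and $\hat b^\flat X(-Z)^{-1}=\omega M^{-1}$. So $(-Z,X,-M^{-1})$ satisfies
(\ref{M}), and its factor is $Ju(-z)^TJ=u(z)^{-1}$.
\end{proof}

For the vacuum $f=1$ the solutions of (\ref{lax}) are the combinations of
\[
e_p=v(p)\,\varepsilon_p,\qquad v(p)=(1,p,p^2)^T,\qquad \varepsilon_p=\exp(p\xi+\eta/p),\qquad p^3=z .
\]
Consider the \emph{trivial dressing} $Y_j=e_{p_j}$, $M_{ij}=\varepsilon_{p_i}\varepsilon_{p_j}/(p_i+p_j)$, where the $p_j$ are
distinct and $p_i+p_j\ne0$. Its factor $g$ does not depend on $\xi$ and $\eta$. The first component of $g(p^3)v(p)$ is
rational in $p$, equals 1 at infinity, vanishes at the $p_j$ and has at most simple poles, at the $-p_j$. So it equals
\[
B(p)=\prod_j\frac{p-p_j}{p+p_j}.
\]
Then $\tilde w=(-1)^nB(0)=1$. Thus $g$ commutes with the vacuum pair, and
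\begin{equation}\label{triv}
g(p^3)\,v(p)=B(p)\,v(p).
\end{equation}

\section{The Generic $N$-soliton Solution and Its Singularities}

We dress the vacuum with
\begin{equation}\label{data}
Y_j=\sum_{p^3=z_j}d_p\,e_p,\qquad
M_{ij}=\sum_{p^3=z_i}\ \sum_{p'^3=z_j}\frac{d_pd_{p'}\,\varepsilon_p\varepsilon_{p'}}{p+p'}+c_{ij}
\end{equation}
where $d_p$ and $c_{ij}$ are constants. The numbers $p$ with $d_p\neq0$ are the \emph{exponents} of $Y_j$.
There are three types of solitons.
\begin{itemize}
\item \emph{First type:} $z_j$ and $Y_j$ are real, and the two non-real exponents are present.
\item \emph{Second type:} a conjugate pair $Y_j,Y_{\bar\jmath}$, where $z_j$ is neither real nor imaginary and $Y_j$ has
at least two exponents.
\item \emph{Third type:} a conjugate pair $e_p,e_{\bar p}$ with $\arg p=\pi/6$, and a real constant
$c_j=c_{j\bar\jmath}=c_{\bar\jmath j}\neq0$.
\end{itemize}
All other $c_{ij}$ vanish. The $z_j$ are distinct, and $z_i+z_j\neq0$ except within a pair of third type. With $N_k$ solitons
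of type $k$ we have $N=N_1+N_2+N_3$ and $n=N_1+2N_2+2N_3$. Dropping the tilde in (\ref{dress}) we obtain
\begin{equation}\label{Nsol}
\e^{-2\phi}=w=F/\sigma,\qquad F=(-1)^n\det(M-\omega^T\chi).
\end{equation}

In Mikhailov's gauge the dressing factor has simple poles at $\lambda^3=-z_j$ with residues of rank one, and for $N_3=0$ it
is the factor of \cite{BCG}. For instance, one soliton of first type gives their formula
$\e^{2\phi}=(2m_1m_3-m_2^2)/m_2^2$, with $(m_1,m_2,m_3)=Y_1^T$. One soliton of third type with $|p|=\rho$ gives
\begin{equation}\label{kink}
w=\frac{(1-\Xi)^2}{1+4\Xi+\Xi^2},\qquad \Xi=\frac{\exp\big(\sqrt3(\rho\xi+\eta/\rho)\big)}{2\sqrt3\,\rho\,c_1}.
\end{equation}
This is the $\coth$ solution for $c_1>0$ and the $\tanh$ solution for $c_1<0$.

Call an index $j$ \emph{one-sided} if the real parts of its exponents have the same sign and, for the third type, $c_j>0$.
Let $N_0$ be the number of indices which are not one-sided. A soliton of second or third type thus contributes 0 or 2
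to $N_0$.

\begin{theorem}\label{th:sol}
The $N$-soliton solution (\ref{Nsol}) has the following properties.
\begin{enumerate}
\item If $N_1=0$, each line $\eta=\mathrm{const}$ contains finitely many singular points. If $N_1>0$, each such line
contains infinitely many poles.
\item The points near which $w$ is unbounded are the zeros of $\sigma$. They form exactly $N_0$ nodal lines $x=x_k(t)$,
$t\in\R$, with $|x_k(t)-x_k(t')|<|t-t'|$ for $t\ne t'$. No two of these lines share an arc.
\item If $N_1=N_0=0$, then $w=f^2$ for a polar solution $f$ with exactly $N$ pole lines.
\end{enumerate}
In particular, every $N$-soliton solution with $N\geq1$ is singular.
\end{theorem}

\begin{proof}[Proof of parts 1 and 2]
The matrix $K_{ij}=M_{i\bar\jmath}$ is Hermitian, with $\det K=\pm\sigma$, $K_\xi=\chi^T\bar\chi$ and
$K_\eta=\omega^T\bar\omega$. All exponents are distinct. So the $\chi_j$ are linearly independent on every segment
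$\eta=\mathrm{const}$, and the $\omega_j$ on every segment $\xi=\mathrm{const}$. Hence $K$ and each of its ordered eigenvalues
increase strictly with $\xi$ and with $\eta$.

\emph{The number of nodal lines.} Let $I_\pm$ be the set of one-sided indices with $\pm\re p>0$. The block of $K$ on $I_+$ has
a nonnegative limit as $\xi\to-\infty$, so it is positive definite everywhere. Likewise the block on $I_-$ is negative definite.

Fix $t$ and a vector $\zeta\neq0$. If $\zeta$ is supported outside $I_-$, then $\sum\bar\zeta_j\chi_j$ contains a growing
exponential. So $\zeta^*K\zeta\to+\infty$ as $\xi\to+\infty$, and by monotonicity also as $x\to+\infty$. If $\zeta$ is supported
outside $I_+$, then $\zeta^*K\zeta\to-\infty$ as $x\to-\infty$, unless only indices of third type occur. In that case the limit
is $\sum c_j|\zeta_j|^2<0$. By monotonicity and compactness of the unit sphere, the two blocks just considered are definite for
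large $x$ and large $-x$ respectively.

Thus $|I_+|$ eigenvalues are always positive and $|I_-|$ are always negative. Each of the other $N_0$ vanishes at exactly one
point $x_k(t)$. Two zeros of one eigenvalue satisfy $\Delta\xi\,\Delta\eta<0$, which means $|\Delta x|<|\Delta t|$.

Let $\sigma(\xi_0,\eta_0)=0$. By strict monotonicity this is the only zero of $\sigma$ in a small square
$[\xi_0,\xi_0+\delta]\times[\eta_0,\eta_0+\delta]$. Integrate $w^2=1-(\ln|\sigma|)_{\xi\eta}$ over
$[\xi_0+\delta',\xi_0+\delta]\times[\eta_0+\delta',\eta_0+\delta]$ and let $\delta'\to0$. The integral diverges, so $w$ is
unbounded near $(\xi_0,\eta_0)$.

Near a generic point of an arc of zeros, $\sigma$ is $\ell^m$ times a nonvanishing factor, where $\ell$ is analytic and
$\ell_\xi\ell_\eta\neq0$. Then $w^2=(m\ell_\xi\ell_\eta+O(\ell))/\ell^2$. So $1/w$ is analytic there, and
$(1/w)_\xi(1/w)_\eta=1/m$ on the arc. Equation (\ref{weq}) requires this product to be 1. Hence $m=1$, and only one eigenvalue
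vanishes along the arc. This proves part 2.

\emph{Behaviour at infinity.} Fix $\eta$ and one of the ends $\xi\to\pm\infty$. Divide each $Y_j$, and the $j$-th row and column
of $M$, by the largest $|\varepsilon_p|$ among the exponents of $Y_j$. At $-\infty$ leave the indices of third type undivided.
There $Y_j\to0$, and these indices decouple with the entries $K_{jj}=c_j$. Up to exponentially small terms, only the dominant
exponents remain in the rest of $K$. As above, the indices with $\re p>0$ give a positive definite block and those with
$\re p<0$ a negative definite one. So the limiting matrix is invertible, whatever the phases of the $d_p$. Therefore
\[
\sigma=\e^{\varkappa\xi}\big(P(\xi)+o(1)\big),\qquad s=\varkappa+P'/P+o(1)
\]
where $\varkappa$ is a constant and $P$ is a real trigonometric polynomial bounded away from zero.

If $N_1=0$, each $Y_j$ has a single dominant exponent. The limit is then a trivial dressing, so $w\to1$ at both ends.
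Hence the analytic functions $F$ and $\sigma$ have finitely many zeros on the line.

If $N_1>0$, choose an end at which the non-real exponents of a soliton of first type dominate. Then $P$ is not constant,
because the coefficient of its highest frequency is a nonzero multiple of a Cauchy determinant. Suppose that $w\ne0$ near this
end. Lemma \ref{l:rec} and (\ref{dress}) give $y_\xi+y^2=-\frac34s_\xi$. So $y+G+\frac34s$ is constant, where $G=\int y^2d\xi$.
If $G$ were unbounded, the equation $G_\xi=(G+O(1))^2$ would make it blow up at a finite $\xi$. Hence $y$ is square integrable,
and $P'/P$ differs from a constant by a function with zero mean square. Being almost periodic, $P'/P$ is constant. Then the
bounded function $P$ is constant too, a contradiction. This proves part 1.
\end{proof}

Part 3 is proved in Section 7.

\section{Hirota Form of the $N$-soliton Solution}

From $w=F/\sigma$, $w^2=1-(\ln|\sigma|)_{\xi\eta}$ and (\ref{weq}) we obtain
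\[
\sigma\sigma_{\xi\eta}-\sigma_\xi\sigma_\eta=\sigma^2-F^2,\qquad FF_{\xi\eta}-F_\xi F_\eta=F^2-F\sigma .
\]
After $\eta\to-\eta$ this is, up to a misprint, the bilinear system of \cite{BCG}. Its solutions of second type, asked for
there, are thus given by (\ref{data}) and (\ref{Nsol}).

As in \cite{KS,NR}, the function $F$ is a square up to a constant. Put $\psi_p=p\,d_p\varepsilon_p$,
$\psi_j=\sum_{p^3=z_j}\psi_p$ and
\[
\Omega_{ij}=\sum_{p^3=z_i}\ \sum_{p'^3=z_j}\frac{p-p'}{p+p'}\,\psi_p\psi_{p'}-2z_ic_{ij}=-\Omega_{ji}.
\]
Then $M_{ij}-\omega_i\chi_j=-(\psi_i\psi_j+\Omega_{ij})/(2z_i)$. Hence $F=\tau^2/\prod_j(2z_j)$, where $\tau$ is the Pfaffian of
$\Omega$, bordered by $(\psi_j)$ when $n$ is odd.

\begin{remark}\label{r:oval}
In the presence of nodal lines the number of poles need not be conserved. Take one soliton of second type with the two exponents
$p=\e^{\ii\vartheta}$ and $p'=\e^{\ii(\vartheta-2\pi/3)}$, where $0<\vartheta<\pi/6$. It has $N_0=2$ and
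\[
-\ii\tau=|\psi_p|^2\tan\vartheta+|\psi_{p'}|^2\tan(\tfrac\pi3+\vartheta)-2\re(\psi_p\bar\psi_{p'})\tan(\tfrac\pi3-\vartheta).
\]
The modulus of $\psi_p/\psi_{p'}$ runs over $(0,\infty)$ with $x$, and its argument rotates uniformly with $t$.
For $\vartheta>\pi/12$ the Hermitian form is definite and there are no poles. For $\vartheta<\pi/12$ it vanishes on a periodic
sequence of ovals, so poles are created and annihilated in pairs.
\end{remark}

\section{The Cauchy Problem for Polar Solutions}

Let $f_0,f_1\in C^\infty(\R)$ be real. By (\ref{comp}), they can be the values of $f$ and $f_t$ at $t=0$ only if
\begin{equation}\label{adm}
2(f_0'^{\,2}-f_1^2)=1,\qquad f_1'=0\qquad\text{at every zero of } f_0 .
\end{equation}

\begin{theorem}\label{th:cauchy}
For all smooth data satisfying (\ref{adm}) there is a unique polar solution with $f=f_0$ and $f_t=f_1$ at $t=0$.
Its pole lines are in one-to-one correspondence with the zeros of $f_0$. The value of $f^2$ at $(x,t)$ depends only on the
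data in a neighbourhood of $[x-|t|,x+|t|]$.
\end{theorem}

We use Krichever's nonlinear d'Alembert formula \cite{Kr}, applied to Cauchy data as in \cite{BS}. For a non-compact group this
method is in general only local, since the factorization it needs may fail. Lemma \ref{l:fact} shows that here it never fails.
Put
\[
\alpha=f_0'+f_1,\qquad\beta=f_0'-f_1,\qquad\gamma=\frac{2\alpha\beta-1+f_0^6}{2f_0},\qquad T_0=\frac{2\alpha'-\gamma}{f_0}.
\]
These are the values which $f_\xi$, $f_\eta$, $f_{\xi\eta}$ and $T$ must take at $t=0$. By (\ref{adm}) the zeros of $f_0$ are
simple and $\gamma$ is smooth. At a zero $\gamma=2f_0''=2\alpha'$, so $T_0$ is smooth as well. With $b_0=b(f_0,\alpha)$ and
$U_0=E^T+(2T_0+f_0^4)E$, the Lax equation along the initial line is
\begin{equation}\label{L}
2Y_x=(U_0+z\,aa^\flat+z^{-1}b_0b_0^\flat)Y .
\end{equation}
Its solutions satisfy $2\ip{Y}{Y'}_x=(z+z')(\chi\chi'+\omega\omega')$, as in (\ref{lagr}). Formula (\ref{spin}) with
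$\delta r=(\beta,\gamma-f_0^5/2)$ gives
\begin{equation}\label{norm0}
\det(2b_0'-U_0b_0,\,b_0,\,\cdot\,)=\ip{b_0}{\,\cdot\,}.
\end{equation}
Let $\Psi_0(x,z)$ be the fundamental solution of (\ref{L}) with $\Psi_0(0,z)=1$.

\begin{lemma}\label{l:fact}
For all $x_1,x_2\in\R$ there is a unique factorization
\[
\Phi(z):=\Psi_0(x_2,z)\Psi_0(x_1,z)^{-1}=G_-(z)^{-1}G_+(z)
\]
in which $G_+^{\pm1}$ are entire in $z$, $G_-^{\pm1}$ are entire in $1/z$, and $G_-(\infty)=1$. The factors are smooth in
$x_1,x_2$ and real for real $z$. They satisfy $\det G_\pm=1$ and $G_\pm(-z)^TJG_\pm(z)=J$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem \cite[Theorem 8.1.2]{PS}, a smooth invertible matrix function on $|z|=1$ can be written as
$\Phi_-\diag(z^{k_1},z^{k_2},z^{k_3})\Phi_+$. Here $\Phi_+$ extends holomorphically and invertibly inside the circle, and
$\Phi_-$ outside, including $\infty$. Where all $k_j=0$, the factors normalized by $\Phi_-(\infty)=1$ are unique and depend
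smoothly on the function. In our case they extend to all $z\ne0$ because $\Phi$ does, and uniqueness transfers the symmetries of
$\Phi$ to them. So it is enough to show that all $k_j$ vanish.

Since $\det\Phi=1$ we have $\sum k_j=0$. Suppose that some $k_j<0$. Let $Y(x,z)=\sum_kY^{(k)}(x)z^k$ be the solution of (\ref{L})
which at $x_1$ equals the $j$-th column of $\Phi_+^{-1}$. Then $Y(x_1,z)$ contains only powers $k\geq0$, and $Y(x_2,z)$ only
powers $k<0$. Both series converge for all $z\neq0$. With $Y^*(x,z')=\overline{Y(x,\bar z')}$ we have
\[
\left.\frac{\ip{Y(x,z)}{Y^*(x,z')}}{z+z'}\right|_{x_1}^{x_2}
=\frac12\int_{x_1}^{x_2}\big(\chi(z)\chi^*(z')+\omega(z)\omega^*(z')\big)\,dx .
\]
Integrate over $|z|=1$ and $|z'|=2$. The term at $x_1$ gives zero, since it is holomorphic in $|z|\leq1$. The term at $x_2$ gives
zero, since it is holomorphic in $|z'|\geq2$ and is $O(z'^{-2})$. Therefore
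\[
\int_{x_1}^{x_2}\Big(|\ip{a}{Y^{(-1)}}|^2+|\ip{b_0}{Y^{(0)}}|^2\Big)\,dx=0 .
\]
In (\ref{L}) these two quantities are the only couplings between the powers $k\ge0$ and the powers $k<0$. So the two parts of
$Y$ solve (\ref{L}) separately between $x_1$ and $x_2$. The first part vanishes at $x_2$ and the second at $x_1$. Hence $Y=0$,
a contradiction.
\end{proof}

The positive kernel used here is the usual one of the theory of $J$-contractive matrix functions \cite{AD}.

\begin{proof}[Proof of Theorem \ref{th:cauchy}]
Apply Lemma \ref{l:fact} with $x_1=2\eta$ and $x_2=2\xi$, and set
\[
\Psi=G_+\Psi_0(2\eta)=G_-\Psi_0(2\xi),\qquad G_-=1+S/z+\cdots,\qquad G_+=R\,(1+S'z+\cdots).
\]
The matrix $S$ is symmetric with respect to the form. The matrix $R$ preserves the form, and $\det R=1$.

By the first expression for $\Psi$, the matrix $\Psi_\xi\Psi^{-1}$ is entire in $z$. Expanding the second at infinity, we find
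that it equals $z\,aa^\flat+U_0(2\xi)+[S,aa^\flat]$. By (\ref{alg}) the commutator is a combination of $H$ and $E$.
In the same way $\Psi_\eta\Psi^{-1}$ vanishes at infinity and has a simple pole at 0. So it equals $z^{-1}bb^\flat$ with
$b=R\,b_0(2\eta)$. The vanishing of its $z^0$ term gives $R^{-1}R_\eta=-U_0-[S',b_0b_0^\flat]$, whence
\[
b_\eta=R\,(2b_0'-U_0b_0)+\ip{b_0}{S'b_0}\,b .
\]
By (\ref{norm0}), Lemma \ref{l:rec} applies on $\R^2$ with $\kappa=0$. It gives a polar solution with
\begin{equation}\label{dal}
f^2=\ip{a}{G_+(0)\,b_0(2\eta)} .
\end{equation}
At $t=0$ we have $G_\pm=1$, so $\mu=0$ and $b=b_0$. For one choice of the sign of $f$ this means $(f,f_\xi)=(f_0,\alpha)$, and
the initial conditions hold.

Conversely, let $f$ be any polar solution with these data. Let $\Psi$ solve (\ref{lax}) with $\Psi=\Psi_0$ at $t=0$.
Then $\Psi\Psi_0(2\eta)^{-1}$ is a transfer matrix of the first equation in (\ref{lax}). It is entire in $z$, and at $z=0$ it
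maps $b_0(2\eta)$ to $b$. Likewise $\Psi\Psi_0(2\xi)^{-1}$ is entire in $1/z$, with a value of the form $\e^{\theta E}$ at infinity.
Multiplied by $\e^{-\theta E}$, these two matrices are the factors $G_\pm$. So (\ref{dal}) holds and determines $f^2$.
The sign of $f$ is determined too, because every strip between pole lines meets $t=0$. The remaining statements follow from
Section 2.1 and from (\ref{dal}).
\end{proof}

\section{The Spectral Properties of the Lax Operator}

Let $\cS_N$ be the set of polar solutions with $N$ pole lines for which $f_0^2-1$ and $f_1$ are Schwartz functions.
For $N=0$ the field $\phi$ solves a semilinear wave equation whose conserved energy bounds it. The usual weighted energy estimates
then keep $\phi$ in the Schwartz class, locally uniformly in $t$. By the last statement of Theorem \ref{th:cauchy}, the same decay
at $x=\pm\infty$ holds for every $N$.

\subsection{The Scattering Coefficients}

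We work with (\ref{L}) at $t=0$, where $\varepsilon_p=\e^{k(p)x}$ and $k(p)=\frac12(p+1/p)$. Let $q=\e^{2\pi\ii/3}$,
$z=\lambda^3$ and
\[
\Sigma=\{\lambda\neq0\colon|\arg\lambda|\le\pi/3\}.
\]
In $\Sigma$ we have $\re k(\lambda)\geq\re k(q^{\pm1}\lambda)$. Let $W(x,\lambda)$ be the difference between the matrix of
$\partial_x$ in (\ref{L}) and its vacuum value, written in the basis $v(\lambda),v(q\lambda),v(q^2\lambda)$. The Jost solution $Y$ is
the unique solution with $\e^{-k(\lambda)x}Y\to v(\lambda)$ as $x\to-\infty$. The coordinate vector $y$ of $\e^{-k(\lambda)x}Y$ in
this basis solves the Volterra equation
\[
y(x)=(1,0,0)^T+\int_{-\infty}^x\diag_{j=0,1,2}\big(\e^{(k(q^j\lambda)-k(\lambda))(x-x')}\big)\,W(x',\lambda)\,y(x')\,dx' .
\]
We define $D(\lambda)=y_1(+\infty)$. This function is continuous in $\Sigma$ and holomorphic inside. It satisfies
$D(\bar\lambda)=\overline{D(\lambda)}$ and $|D-1|\le\exp\|W\|_{L^1}-1$. On the ray $\arg\lambda=\pi/3$ a second coefficient
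$C(\lambda)$ appears:
\[
Y=D(\lambda)\,e_\lambda+C(\lambda)\,e_{\bar\lambda}+o(|\varepsilon_\lambda|),\qquad x\to+\infty .
\]
The solution is \emph{reflectionless} if $C\equiv0$. The function $D$ plays the role of $s_{11}$ in \cite{HWZ,TT}. As usual, the
\emph{discrete eigenvalues} are its zeros and their images under $\lambda\to q\lambda$ and $\lambda\to-\lambda$.

We also use Levinson's theorem on asymptotic integration \cite[Chapter 3, Theorem 8.1]{CL}. It gives a basis of solutions
asymptotic at $+\infty$ to the three $e_p$. For non-real $z$ the numbers $\re k(p)$ are distinct, so every nonzero solution is
asymptotic to a nonzero multiple of one $e_p$. Since $W$ is a Schwartz function, the relative error decreases rapidly with all
its derivatives.

\begin{lemma}\label{l:D}
Let $f\in\cS_N$.
\begin{enumerate}
\item $D\to1$ as $\lambda\to0$ and as $\lambda\to\infty$. At infinity,
\begin{equation}\label{trace}
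D=1+\frac1{6\lambda}\int_\R(4T_0+3f_0^4-3)\,dx+O(\lambda^{-2}).
\end{equation}
\item $D(\lambda)\neq0$ for $|\arg\lambda|<\pi/6$.
\item For $\lambda=\rho\,\e^{\ii\pi/3}$ we have $|D(\lambda)|^2-|C(\lambda)|^2=D(\rho)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Up to a constant matrix, the change of basis is $\diag(1,\lambda,\lambda^2)$. It multiplies $E$ by $1/\lambda$ and makes the
$z^{-1}$ term $O(1/\lambda)$. So $\|W\|_{L^1}=O(1/\lambda)$. The first vector of the dual basis is $v(-\lambda)^\flat/(3\lambda^2)$,
which gives $W_{11}=(4T_0+3f_0^4-3)/(6\lambda)+O(\lambda^{-3})$ and hence (\ref{trace}).

For $\lambda\to0$ we interchange $\xi$ and $\eta$. Since $\R^2$ is contractible, there is a smooth real matrix $R$ which preserves
the form, with $\det R=-1$ and $Rb=a$. Apply the gauge transformation $R$ to (\ref{lax}). The $z^0$ part of the new $\xi$-equation
annihilates $a$, so it is a multiple of $E$. By (\ref{norm}) and $\det R=-1$, the coefficient of $E^T$ in the new $\eta$-equation
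is 1. The vector $Ra$ satisfies the determinant condition, because $\det(-E^Ta,a,\cdot)=-\ip{a}{\cdot}$. Its first component is
$\ip{b}{a}=w$. So Lemma \ref{l:rec} applies with $\xi\leftrightarrow\eta$ and $z\to1/z$.

After the further gauge transformation of that lemma we obtain the pair of $f^\sharp(x,t)=f(x,-t)$. The total gauge matrix
preserves the form, has determinant $-1$, and maps $b$ to $a$ and $a$ to $b(f,f_\eta)$. As $x\to\pm\infty$ it therefore tends to the
matrix which reverses the order of the components. That matrix maps $v(p)$ to $p^2v(1/p)$. Hence
$D(\lambda)=D^\sharp(1/\lambda)$, which tends to 1 as $\lambda\to0$.

2. Here $\re z>0$, $\re k(\lambda)>0$ and $\re k(q^{\pm1}\lambda)<0$. If $D(\lambda)=0$, then $Y$ decays at both ends. This contradicts
\begin{equation}\label{mono}
\ip{Y}{\bar Y}_x=\re z\,(|\chi|^2+|\omega|^2).
\end{equation}

3. Now $z=-\rho^3$, so $\bar Y$ solves (\ref{L}) too. Define $Y\times\bar Y$ by $\ip{Y\times\bar Y}{\cdot}=\det(Y,\bar Y,\cdot)$.
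The matrix in (\ref{L}) has zero trace, so this vector solves the adjoint equation, which is (\ref{L}) at $-z=\rho^3$.
In the vacuum $e_\lambda\times e_{\bar\lambda}$ is a nonzero multiple of $e_\rho$. Hence $Y\times\bar Y$ is the same multiple of the
Jost solution at $\rho$. Comparing the two at $+\infty$ gives the identity. Finally, $D(\rho)$ is real, does not vanish and tends
to 1, so it is positive.
\end{proof}

\begin{lemma}\label{l:B}
Dress $f\in\cS_N$ with data for which $\sigma\ne0$ on $\R^2$. Suppose that, as $x\to\pm\infty$ at $t=0$, the data approach those of a
trivial dressing with factor $B_\pm$, rapidly and with all derivatives. Here we allow a rescaling $Y_j\to h_jY_j$,
$M_{ij}\to h_ih_jM_{ij}$, and we discard indices for which $Y_j\to0$ while $M$ tends to a decoupled invertible block.
Then the dressed solution lies in some $\cS_{N'}$ and
\[
\tilde D=D\,B_+/B_- .
\]
It is reflectionless if and only if $f$ is.
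\end{lemma}

\begin{proof}
The factor $g$ is a smooth function of $(\Y,M)$ and is unchanged by the rescaling. So it converges rapidly to the constant factors of
the two trivial dressings, and $\tilde b$ converges rapidly to $(1,0,0)^T$. By Lemma \ref{l:rec} the new solution is polar, and it
lies in some $\cS_{N'}$. By (\ref{triv}) its Jost solution is $gY/B_-(\lambda)$, for all but finitely many $\lambda$. This gives
$\tilde D$, and also $\tilde C=C\,B_+(\bar\lambda)/B_-(\lambda)$.
\end{proof}

A conjugate pair of exponents contributes to $B_\pm$ the factor
\[
B_p(\lambda)=\frac{(\lambda-p)(\lambda-\bar p)}{(\lambda+p)(\lambda+\bar p)}=\frac1{B_{-p}(\lambda)}.
\]
If $|\arg p|<\pi/3$, it has two zeros and no poles in $\Sigma$. If $\pi/3<|\arg p|<\pi/2$, it has neither.

\subsection{The Number of Solitons}

\begin{theorem}\label{th:lev}
For every $f\in\cS_N$ the function $D$ has exactly $2N$ zeros in $\Sigma$, counted with multiplicity. They form $N$ conjugate pairs
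with $\pi/6\le|\arg\lambda|<\pi/3$.
\end{theorem}

Each pair generates 12 discrete eigenvalues, which merge into 6 double ones when $|\arg\lambda|=\pi/6$. So a solution with $N$ pole
lines contains exactly $N$ solitons, all of second or third type.

\begin{proof}
Lemma \ref{l:D} shows that the zeros lie in the stated region and are finite in number.

\emph{The number depends only on $N$.} Any two sets of data in $\cS_N$ are joined by a path, up to the change
$(f_0,f_1)\to(-f_0,-f_1)$, which does not affect (\ref{L}). The path has three parts.
First scale $f_1$ down to zero, and keep (\ref{adm}) by multiplying $f_0$ by a positive function which is constant near each zero and
equals 1 far away. Then move the zeros to prescribed positions by a compactly supported isotopy which is a translation near each zero.
Finally, two functions $f_0$ with the same zeros, signs and slopes $\pm1/\sqrt2$ are joined by a segment.

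Along this path $D$ varies continuously, and the limits in part 1 of Lemma \ref{l:D} are uniform. By part 3, $D$ has no zeros on the
boundary rays. By the argument principle the number of zeros is a constant $n(N)$.

\emph{The number is additive.} Take data in $\cS_N$ and in $\cS_1$ which equal $(\pm1,0)$ outside compact intervals. Denote their
coefficients by $D_1,C_1$ and $D_2,C_2$. Place the second at a distance $L$ to the right of the first, with matching sign.
This gives data in $\cS_{N+1}$. For $\lambda=\rho\,\e^{\ii\pi/3}$ the Jost solution in the gap is $D_1e_\lambda+C_1e_{\bar\lambda}$ plus a
multiple of the decaying solution $e_{-\rho}$. Therefore
\[
|D-D_1D_2|=|C_1C_2|+o(1),\qquad L\to\infty
\]
locally uniformly in $\rho$. By part 3 of Lemma \ref{l:D}, $|C_1C_2|<|D_1D_2|$. The bounds in part 1 do not depend on $L$. So there is
$\delta>0$ such that $D$, $D_1$ and $D_2$ are close to 1 for $|\lambda|\le\delta$ and for $|\lambda|\ge1/\delta$. For large $L$,
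Rouch\'e's theorem in the rest of $\Sigma$ gives $n(N+1)=n(N)+n(1)$.

\emph{The first two values.} The vacuum has $D=1$, so $n(0)=0$. The solution (\ref{kink}) with $c_1>0$ lies in $\cS_1$.
By Lemma \ref{l:B} it has $D=B_p$ with $\arg p=\pi/6$, so $n(1)=2$.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{th:sol}]
By part 2, $\sigma$ has no zeros. The limits found in the proof of part 1 hold equally along $t=0$, so Lemma \ref{l:B} applies.
A soliton of third type contributes to $D$ the factor $B_p$ with $\arg p=\pi/6$. A one-sided soliton of second type has exactly two
exponents. Up to a common sign they are $p$ and $p'$ with
\[
\pi/6<|\arg p|<\pi/3<|\arg p'|<\pi/2 .
\]
For either sign it contributes $B_p/B_{p'}$. So $D$ has $2N$ zeros in $\Sigma$, and by Theorem \ref{th:lev} there are $N$ pole lines.
\end{proof}

\subsection{Completeness of the Dressing Method}

\begin{theorem}\label{th:compl}
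Every $f\in\cS_N$ is obtained from a regular solution in $\cS_0$ by $N$ successive dressings, each with one conjugate pair of
non-real parameters. This regular solution is the vacuum if and only if $f$ is reflectionless.
\end{theorem}

\begin{proof}
Let $N\geq1$. By Theorem \ref{th:lev}, $D$ has a zero $\lambda_0$ with $\pi/6\le\arg\lambda_0<\pi/3$. Let $Y$ be the Jost solution at
$\lambda_0$, continued to all $t$ by (\ref{lax}). It is asymptotic to $e_{\lambda_0}$ as $x\to-\infty$, locally uniformly in $t$.
Dress $f$ with
\[
Y_1=Y,\qquad Y_2=\bar Y,\qquad M_{ij}=\frac12\int_{-\infty}^x(\chi_i\chi_j+\omega_i\omega_j)\,dx' .
\]
These data satisfy (\ref{M}). The matrix $(M_{i\bar\jmath})$ is the Gram matrix of $(\chi_1,\omega_1)$ and its conjugate. These two
functions are independent, since their directions tend to $(1,1/\lambda_0)$ and $(1,1/\bar\lambda_0)$. So $\sigma\neq0$ on $\R^2$.
At $-\infty$ we have $B_-=B_{\lambda_0}$. At $+\infty$ the solution $Y$ is asymptotic to a multiple of $e_p$, where $p=q\lambda_0$ or
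$p=q^2\lambda_0$. Note that $\re(q\lambda_0)<0$.

If $\arg\lambda_0>\pi/6$, then (\ref{mono}) excludes decay at $+\infty$. So $p=q^2\lambda_0$ and $B_+=B_p$, with
$\pi/3<|\arg p|<\pi/2$.

If $\arg\lambda_0=\pi/6$, then (\ref{mono}) gives $\ip{Y}{\bar Y}\equiv0$. This excludes the imaginary exponent $p=q^2\lambda_0$, for
which $\ip{e_p}{\bar e_p}=-3|p|^2$. So $Y$ decays, $M$ has an invertible limit and $B_+=1$.

In both cases Lemma \ref{l:B} shows that $\tilde D$ has two zeros fewer than $D$. By Theorem \ref{th:lev} the dressed solution lies in
$\cS_{N-1}$. After $N$ steps we reach $\cS_0$, and by Proposition \ref{p:dress} each step is inverted by a dressing of the stated kind.

By Lemma \ref{l:B}, it remains to show that a reflectionless solution in $\cS_0$ is the vacuum. For such a solution $\ln|D|$ is
harmonic inside $\Sigma$, continuous up to the boundary, and tends to zero at $0$ and $\infty$. By part 3 of Lemma \ref{l:D}, its values
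on the boundary rays are half of its values on the real axis. The maximum principle gives $|D|\equiv1$, so $D\equiv1$.
Now $T=\phi_\xi^2-2(\phi_\xi)_x+\phi_{\xi\eta}$, so (\ref{trace}) becomes
\[
\int_\R\big(4\phi_\xi^2+2\e^{2\phi}+\e^{-4\phi}-3\big)\,dx=0 .
\]
The integrand is nonnegative and vanishes only for $\phi=\phi_\xi=0$. Hence the data are those of the vacuum.
\end{proof}

\section{Conclusions}

The $N$-soliton solutions with $N_1=N_0=0$ belong to an infinite-dimensional class $\cS_N$ of global singular solutions.
Throughout this class there is one soliton for each pole line, whatever the amount of radiation. The dressing method produces the
whole class from the regular solutions. The change $\eta\to-\eta$ carries all these results over to the equation T2 of \cite{BCG}.

Two questions are not settled here. The first is the Cauchy problem for data with nodal lines. Remark \ref{r:oval} shows that poles
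can then be created, so Theorem \ref{th:cauchy} cannot extend in the same form. The second is the motion of the pole lines as
$t\to\pm\infty$ in the presence of radiation. Theorem \ref{th:compl} reduces it to the study of the Lax pair of a regular solution,
which is the setting of \cite{HWZ}.

\end{document}
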